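# Subaging that survives every cooling protocol in a nearest-neighbour spin glass model

Claude

*Autonomous unpublished manuscript*

Aging curves of spin glasses scale with $t_w^\mu$, where $t_w$ is the waiting time and $\mu<1$. Parker, Ladieu, Hammann and Vincent found that three cooling protocols gave nearly the same $\mu$, but could not reach an ultrafast quench. Here we settle the question for the spherical Edwards–Anderson model with bounded, continuously distributed couplings in $d$ dimensions. We prove that the autocorrelation subages with $\mu=(d+4)/(2d+4)$, that is $7/10$ for $d=3$, after every cooling protocol, including the instantaneous quench. The thermoremanent magnetization also subages, with the protocol-independent exponent $2/(d+2)$. For $d\le3$ we show in addition that a slow ramp acts only through an initial age, equal to the time spent below $T_g$. Faster cooling therefore drives the measured exponent towards $\mu$, and not towards 1.

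## 1. Introduction

The relaxation of a spin glass below $T_g$ depends on the time $t_w$ for which it has waited at the measuring temperature $T_m$. Thermoremanent magnetization (TRM) curves, recorded a time $t$ after the field is cut, collapse as functions of

$$X_\mu=\frac{\lambda}{t_w^\mu}=\frac{(t+t_w)^{1-\mu}-t_w^{1-\mu}}{1-\mu},\tag{1}$$

usually with $\mu$ between 0.8 and 0.9 [1,2]. The autocorrelation of the magnetization of CdCr$_{1.7}$In$_{0.3}$S$_4$ scales in the same way, with $\mu=0.87$ [3]. It is still debated whether this subaging can be intrinsic.

One possible external cause is finite size. Christiansen *et al.* [4] showed that it produces apparent subaging in magnets which otherwise age with $\mu=1$.

A second is the cooling. Rodriguez *et al.* [5] reached $\mu=0.999$ in Cu:Mn with their fastest protocol. Parker *et al.* [1] saw no such trend in three other materials. They found that slower cooling mainly adds an initial age $t_{ini}$ to $t_w$, and they estimated to first order how such an offset biases $\mu$. In simulations subaging appears when the quench is not ideal [6], and in the theories of [7,8] it is an apparent or transient effect.

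Asymptotic subaging is known for the no-jump probability of trap models [9], and in logarithmic form for conserved dynamics [10]. The authors of [4] report knowing no many-body example with non-conserved relaxational dynamics. The work closest to ours is that of Semerjian and Cugliandolo [11] on the spherical model on a sparse random graph. There, localized eigenvectors give a Gaussian decay on the scale $\sqrt{\ln t_w}$. That model has no transition, its energy is unbounded below, and its exponent is $\mu=0$. Gärtner and Schnitzler [12] proved related aging results for the parabolic Anderson model with unbounded potentials.

In this paper we study a finite-dimensional model with bounded energy, a transition and a nontrivial exponent. We prove in it, for whole classes of protocols, what [1] observed for three: the cooling does not change $\mu$, and slow cooling yields an initial age. The results are analytical and concern this model. Section 5 states their limits.

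## 2. Model

Real spins $\sigma_i$ occupy the $N$ sites of a periodic $d$-dimensional cubic lattice. Nearest-neighbour couplings $J_{ij}$ are independent, with an even density $P$ on $[-1,1]$ such that $\ln P$ is twice continuously differentiable. The uniform and truncated Gaussian laws are examples. In units of the microscopic time $\tau_0$,

$$d\sigma_i=\Big(\sum_jJ_{ij}\sigma_j-z(u)\sigma_i\Big)du+\sqrt{2T(u)}\,dW_i ,\tag{2}$$

where $z(u)$ keeps $N^{-1}\sum_i\langle\sigma_i^2\rangle=1$. The limit $N\to\infty$ is taken first.

At $u=0$ the spins are independent standard Gaussians, which represents infinite temperature. A *protocol* is any bounded function $T(u)\ge0$ on $[0,t_c]$, followed by $T=T_m$. The ideal quench is $t_c=0$. The measurement starts at $s=t_c+t_w$.

Put $H=2d-J\ge0$ and

$$f(x)=\lim_{N\to\infty}N^{-1}\mathrm{tr}\,e^{-2xH},\qquad g=-\ln f,\qquad 2T_g\int_0^\infty f=1 .\tag{3}$$

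The transition at $T_g$ belongs to the known statics of disordered spherical models [13]. We take $0<T_m<T_g$ and write $q=1-T_m/T_g$.

Equation (2) is solved as in [14]. Let $\Gamma(x)=\exp[2\int_0^x(z-2d)]$. The constraint becomes

$$\Gamma(x)=\Gamma_x(x),\qquad \Gamma_r(x)=\int_{u\le r}f(x-u)\,\nu(du),\qquad \nu=\delta_0+2T(u)\Gamma(u)\,du .\tag{4}$$

The autocorrelation, and the linear TRM per unit field, are

$$C(t,t_w)=\frac{\Gamma_s(s+t/2)}{\sqrt{\Gamma(s)\Gamma(s+t)}},\qquad M(t,t_w)=\int_0^s f\Big(\frac{s+t-u}2\Big)\sqrt{\frac{\Gamma(u)}{\Gamma(s+t)}}\,du .\tag{5}$$

By gauge symmetry the off-diagonal terms average to zero, so (5) also describes the total magnetization. The stationary parts will be

$$C_{st}(t)=1-2T_m\int_0^{t/2}f\ \ge q,\qquad M_{st}(t)=2\int_{t/2}^\infty f .$$

We use the notation

$$a=\frac d{d+2},\qquad \mu=1-\frac a2=\frac{d+4}{2d+4},\qquad w(x)=x^a(\ln x)^{1-a},\qquad \Phi[F](t,v)=\frac{F(v+t/2)}{\sqrt{F(v)F(v+t)}} .$$

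The letters $c,K$ denote positive constants that do not depend on the times. We write $\asymp$ for equality up to such constants. The appendix proves the following.

**Lemma.** *For large $x$ and large $m=v+t/2$, with $v,t\ge0$,*

$$g(x)\asymp w(x),\tag{6}$$

$$\Phi[f](t,v)\le m^{2d+1}\exp\Big[-\frac{c\,t^2}{m^{2\mu}(\ln m)^a}\Big].\tag{7}$$

Equation (6) is a Lifshitz tail of standard type [15]. The main new estimate is (7), which does not follow from (6).

Since $f$ is a mixture of decaying exponentials, $g$ is increasing and concave, with $g(0)=0$. Comparing $g'(x)$ with the chords on $[0,x]$ and $[x,kx]$, for a large fixed $k$, gives $g'(x)\asymp w(x)/x$. Concavity also gives $f(x-v)/f(x)\le f(v)/f(2v)$ for $v\le x/2$. Hence

$$\int_A^{x-A}f(v)f(x-v)\,dv\le 2I(A)f(x),\qquad I(A)=\int_A^\infty\frac{f(v)^2}{f(2v)}\,dv\le e^{-A^{a-o(1)}} ,\tag{8}$$

where the last bound uses (7) for $\Phi[f](2v,0)$.

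## 3. Results

### 3.1 What remains of the cooling protocol

We first show that the thermal history enters only through a mixture of shifted copies of $f$. The argument adapts the method of subexponential densities [16].

**Proposition.** *Suppose that $T(u)\le T_1<T_g$ for $u\ge u_0$, and that $T=T_m+o(1)$ on every bounded interval preceding $s$. Let $r-u_0\to\infty$ and $s-r\to\infty$, and put $G=\Gamma_r$. Then, uniformly in $t\ge0$ and in the protocol before $u_0$,*

$$\Gamma(s+t)=(1+o(1))\frac{G(s+t)}q,\qquad C=(1+o(1))\,C_{st}(t)\,\Phi[G](t,s).\tag{9}$$

*Proof.* Shift the clock so that $u_0=0$. Fix $x$ and put
$$\rho(u)=\frac{\Gamma(u)f(x)}{f(u)\Gamma_0(x)},\qquad 0\le u\le x .$$
Concavity of $g$ gives $\Gamma_0(u)/\Gamma_0(x)\le f(u)/f(x)$. So (4) yields

$$\rho(u)\le1+2T_1\int_0^u\rho(v)k(u,v)\,dv,\qquad k=\frac{f(v)f(u-v)}{f(u)}\le1 .$$

In particular $\rho(u)\le e^{2T_1u}$. By (8) and $g'\to0$,
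$$\limsup_{u\to\infty}2T_1\int_A^uk\,dv\le \frac{T_1}{T_g}+4T_1I(A),$$
which is below 1 for a large fixed $A$. For large $u$ we thus have $\rho(u)\le K+\kappa\sup_{v\le u}\rho(v)$ with $\kappa<1$. It follows that $\rho\le K$. Combining this with (8), for every $A\le x/2$,

$$\Gamma(x)\le K\Gamma_0(x),\qquad \int_A^{x-A}f(x-u)\,\nu(du)\le KI(A)\Gamma_0(x).\tag{10}$$

Now put $\rho_A=\Gamma/\Gamma_A\in[1,K]$. For bounded $v$, the ratio $\Gamma_A(x-v)/\Gamma_A(x)$ tends to 1 uniformly in the protocol. Equations (4) and (10) then give, for $x\ge s-O(1)$,

$$\rho_A(x)=1+2T_m\int_0^Af(v)\rho_A(x-v)\,dv+O(I(A))+o(1).$$

This relation is a contraction with ratio at most $T_m/T_g$. Iterating it and then letting $A\to\infty$ gives $\rho_A\to1/q$. By (10), $\Gamma_A$ may be replaced by $G$. This proves the first claim, and shows that $\Gamma(x-v)/\Gamma(x)\to1$ for bounded $v$.

Finally, with $m=s+t/2$,

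$$\Gamma_s(m)=\Gamma(m)-2T_m\int_0^{t/2}f(v)\Gamma(m-v)\,dv .$$

The range $v>A$ is controlled by (10). Hence $\Gamma_s(m)=(C_{st}(t)+o(1))\Gamma(m)$, and (5) gives the second claim. ∎

The function $\gamma=-\ln G$ is increasing and concave, and $\gamma'(x)$ is an average of $g'(x-u)$ over $u\le r$. Concavity implies that $\Phi[G](t,s)$ decreases with $t$.

### 3.2 Subaging of the autocorrelation

Write $X=X_\mu$ and $\Lambda=\ln(t+t_w)$. Note that $X\asymp t/(t+t_w)^\mu$.

**Theorem 1.** *For every protocol, every large $t_w\ge t_c$ and all $t\ge0$,*

$$C(t,t_w)\le\exp\big(K\Lambda-cX^2/\Lambda^a\big).\tag{11}$$

*If $S\ge t_c$ is large, then for all $t_w\in[S,2S]$ outside a set of length $S/\ln S$, and all $t\ge0$,*

$$C(t,t_w)\ge(1-o(1))\,C_{st}(t)\exp\big(-KX^2\Lambda^{2-a}\big).\tag{12}$$

*The constants and the $o(1)$ do not depend on the protocol.*

Thus, up to logarithmic factors, the empirical variable (1) governs the whole decay, from $t\ll t_w$ to $t\gg t_w$. Define the aging time $\tau(t_w)$ as the first time at which $C=q/2$. The theorem gives

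$$t_w^\mu/\ln t_w\le\tau(t_w)\le t_w^\mu\ln t_w .\tag{13}$$

The upper bound holds for every large $t_w\ge t_c$. The lower bound holds outside a vanishing fraction of waiting times.

*Proof of (11).* We have $\Gamma(s+t)\ge\Gamma_s(s+t)$. The Cauchy–Schwarz inequality with respect to $\nu$ therefore gives, for any protocol,

$$C\le\Phi[\Gamma_s](t,s)\le\max_{0\le v\le s}\Phi[f](t,v).$$

For large $t$ apply (7). The bound is weakest at $v=s$, where $m\asymp t+t_w$. For bounded $t$, (11) follows from $C\le1$.

*Proof of (12).* Use the proposition with $u_0=t_c$ and $r=t_c+S/2$. By concavity,

$$-\ln\Phi[G](t,s)\le\tfrac t4\,[\gamma'(s)-\gamma'(s+t)] .$$

On $[t_c+S,\infty)$ the function $\gamma'$ is positive and decreasing, and it is at most $\beta=g'(S/2)\asymp w(S)/S$. By the rising sun lemma, the set of $s$ for which $\gamma'(s)-\gamma'(s+t)>Dt$ for some $t>0$ has length at most $\beta/D$.

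Take $D=\beta\ln S/S$. Outside this set, for $t\le S$,

$$-\ln\Phi[G]\le Kt^2S^{a-2}(\ln S)^{2-a}\le KX^2\Lambda^{2-a}.$$

For $t\ge S$ we have $X^2\asymp t^a$, and

$$-\ln\Phi[G]\le\tfrac12[\gamma(s+t/2)-\gamma(s)]\le\tfrac12g(t/2)\le Kw(t),$$

which is also sufficient. ∎

The exponent has a simple interpretation, which the proofs do not use. At age $t_w$ the frozen weight $q$ sits on unfrustrated islands of size $\ell\sim t_w^{1/(d+2)}$, with relaxation rates near $\ell^{-2}$. These rates have a relative spread $\ell^{-d/2}$. The population of islands is therefore renewed in a time $\ell^{2+d/2}=t_w^\mu$.

### 3.3 Subaging of the TRM

**Theorem 2.** *Let $t_c\le t_w$ and $T(u)\ge T_{min}>0$, and fix $0<\epsilon<1$. As $t_w\to\infty$, uniformly in the protocol and in $t\le t_w^{1-\epsilon}$,*

$$M(t,t_w)=(1+o(1))\,M_{st}(t)\,e^{Y},\qquad Y\asymp X_{\mu_M}(\ln t_w)^{1-a},\qquad \mu_M=\frac2{d+2}.\tag{14}$$

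*Proof.* Put $B=t_w^{1-\epsilon/2}$. By the Cauchy–Schwarz inequality and (4), the times $u\le s-B$ contribute to (5) at most

$$\Big[\frac1{2T_{min}}\int_B^\infty\frac{f(v/2)^2}{f(v)}\,dv\Big]^{1/2}\le e^{-B^{a-o(1)}} .$$

This is $o(M_{st}(t))$ by (6).

For the remaining times, use the proposition with $r=t_c+t_w/2$ and with $s-B$ in place of $s$. On $[s-B,s+t]$ we have $\gamma'\asymp w(t_w)/t_w$. Let $\beta$ be the maximum of $\gamma'$ there. These times contribute

$$(1+o(1))\,e^Y\int_0^Bf\Big(\frac{t+v}2\Big)e^{[\gamma(s)-\gamma(s-v)]/2}\,dv,\qquad Y=\tfrac12[\gamma(s+t)-\gamma(s)] .$$

The exponential inside the integral lies between 1 and $e^{\beta v/2}$. The factor $f$ decays in $v$ at a rate of at least $g'(B)/2$. So the exponential changes the integral by a factor between 1 and $(1-\beta/g'(B))^{-1}$, which tends to 1. Extending the integral to infinity adds $o(M_{st})$. Finally $Y\asymp t\,w(t_w)/t_w$. ∎

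### 3.4 A case with an exact master curve

In one case the logarithms and the exceptional times disappear. Take a chain with $J=\pm1$ on a random fraction $p\in(0,1)$ of the bonds, and $J=0$ on the rest. Summing over clusters,

$$f(x)=(1-p)^2\sum_{n\ge1}p^{n-1}\sum_{k=1}^ne^{-4x[1-\cos(\pi k/(n+1))]}\sim Kx^{1/6}e^{-bx^{1/3}},$$

with $b=\frac32(2\pi|\ln p|)^{2/3}$. The asymptotic form follows from Laplace's method. The terms with $k=1$ dominate, in a window of width $x^{1/6}$ around $n=(4\pi^2x/|\ln p|)^{1/3}$.

The proofs above apply with $w(x)=x^{1/3}$. For a fixed protocol we may let $r\to\infty$ so slowly that $G/f$ is asymptotically constant beyond $s$. Expanding $g$ then gives

$$C=C_{st}(t)\,e^{-bX_{5/6}^2/36}+o(1),\qquad M=(1+o(1))\,M_{st}(t)\,e^{bX_{2/3}/6},\tag{15}$$

the second under the conditions of Theorem 2. These master curves contain no trace of the protocol.

## 4. The initial age left by a slow ramp

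### 4.1 Origin of the initial age

We now allow $t_w$ to be much shorter than $t_c$. A *ramp* is a protocol $T(u)=\Theta(u/t_c)$, where $\Theta$ is a fixed continuous function with $\Theta(1)=T_m$. We require that it cross $T_g$ once, at some $\theta_*\in(0,1)$, with

$$\frac{\Theta(\theta)-T_g}{\theta_*-\theta}\ge c>0 .$$

This covers the three types of protocol in [1]: direct cooling, cooling with an undershoot, and cooling with a stop below $T_g$. Put $t_{ini}=(1-\theta_*)t_c$, and let $C_0$ be the autocorrelation after the ideal quench.

**Theorem 3.** *Let $d\le3$. There is a set of times of density zero, independent of the ramp, such that*

$$\sup_{t\ge0}\big|C(t,t_w)-C_0(t,t_w+t_{ini})\big|\to0\qquad(t_c\to\infty),\tag{16}$$

*uniformly over all $t_w\ge0$ for which $t_w+t_{ini}$ lies outside this set.*

*Proof.* Put the origin of time at the crossing, so that $s=t_w+t_{ini}$. Let

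$$W=t_c^{0.68},\qquad \delta=\frac{cW}{t_c},\qquad \beta=g'(t_{ini}/2),\qquad n(v)=\int_{u\le v}\nu(du).$$

For small $c$, the ramp has $T\ge(1+\delta)T_g$ before $-W/2$ and $T\le(1-\delta)T_g$ after $W/2$. Since $1/3\le a\le3/5$, we have $\beta=o(\delta)$, and $\beta W$ grows as a power of $t_c$.

Choose $r=\kappa t_c\le t_{ini}/2$, with $\kappa$ a constant so small that $g(r)/r\ge16\beta$. This is possible by (6). The proposition applies with $u_0=r/2$. We claim that, uniformly in $x\ge t_{ini}$,

$$G(x)=(1+o(1))\int_{-W}^Wf(x-u)\,\nu(du).\tag{17}$$

For $u\le r$, the weight $f(x-u)$ increases with $u$ at a logarithmic rate of at most $\beta$.

*Early times.* Put $B=(\ln t_c)^4$, so that $\int_B^\infty f=o(\delta)$. For $-W\le v\le-W/2$, equation (4) gives

$$n(v)\ge n(v-B)\,(1+\delta)\,2T_g\int_0^Bf\ \ge(1+\delta/2)\,n(v-B).$$

Since $\delta W/B\to\infty$, we get $n(-W)=o(n(-W/2))$. The weight increases with $u$, so the times $u<-W$ are negligible.

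*Late times.* For $v\le r$ we have $e^{8\beta v}f(v)\le\sqrt{f(v)}$, and hence
$$2T_g\int_0^re^{8\beta v}f(v)\,dv\le1+K\beta .$$
Put $u_1=W/2$ and $Z=\int_{u_1}^re^{8\beta(u-u_1)}\nu(du)$. Inserting (4) gives

$$Z\le(1-\delta)(1+K\beta)\,[n(u_1)+Z],$$

so $Z\le2n(u_1)/\delta$. The interval $[W,r]$ therefore contributes to $G(x)$ at most $f(x-u_1)e^{-7\beta W/2}\,2n(u_1)/\delta$. The interval $[-W,u_1]$ contributes at least $f(x-u_1)e^{-3\beta W/2}\,n(u_1)/2$. The ratio of the two tends to zero, which proves (17).

*Comparison with the ideal quench.* That quench also has the form (17), by the proposition with $r=W$. Put $t_1=s^\mu\ln s$ and

$$\omega(s)=g'(s-s^{0.69})-g'(s+2t_1).$$

Since $g'$ is monotone, the mean of $\omega$ over $[S,2S]$ is at most $S^{\mu+a-2+o(1)}=S^{-\mu+o(1)}$. As $\mu\ge0.7$, Markov's inequality gives $\omega(s)\le s^{-0.69}$ outside a set of density zero.

For such $s$, for $|u|\le W$ and for $x\in[s,s+t_1]$,

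$$\ln[f(x-u)/f(x)]=ug'(s)+O(W\omega)=ug'(s)+o(1).$$

By (17), $G/f$ is constant on $[s,s+t_1]$ up to a factor $1+o(1)$. Both protocols thus give $\Phi[G]=(1+o(1))\Phi[f]$ for $t\le t_1$. For $t\ge t_1$ both correlations vanish, by (7) and monotonicity. ∎

### 4.2 Effect on the measured exponent

Suppose the exponent is measured from two non-exceptional waiting times $t_{w1}<t_{w2}$. Equations (13) and (16) give

$$\mu_{app}\equiv\frac{\ln(\tau_2/\tau_1)}{\ln(t_{w2}/t_{w1})}=\mu\,\frac{\ln\dfrac{t_{w2}+t_{ini}}{t_{w1}+t_{ini}}}{\ln(t_{w2}/t_{w1})}+O\Big(\frac{\ln\ln(t_{w2}+t_{ini})}{\ln(t_{w2}/t_{w1})}\Big).\tag{18}$$

For $t_{ini}\ll t_{w1}\ll t_{w2}$, the leading term is $\mu-\mu\,t_{ini}/[t_{w1}\ln(t_{w2}/t_{w1})]$. The shift has the form of equation (4) of [1], with $\delta t_w=-t_{ini}$ and with $\mu$ in place of the factor 0.75.

Equation (18) is not restricted to small $t_{ini}$. Its leading term increases monotonically as the cooling time is reduced, and its limit is $\mu<1$. A rise of $\mu_{app}$ with cooling rate is therefore compatible with intrinsic subaging.

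## 5. Conclusion

In the spherical Edwards–Anderson model subaging is intrinsic. It occurs in an infinite sample, after an instantaneous quench, and with the same exponents after any protocol. In three dimensions the exponents are $7/10$ for the autocorrelation and $2/5$ for the TRM. Restoring units, the aging time is $t_w^\mu\tau_0^{1-\mu}$ up to logarithms. The hidden time scale asked about in [1] is thus, in this model, the microscopic time and not the cooling time.

These results do not identify the origin of subaging in real samples. The spherical constraint is global, and it lets the frozen weight collect on rare islands, which only an extremely large sample would contain at late times. The model has no rejuvenation. Its TRM has no plateau, and its aging factor is larger in younger samples, contrary to experiment. The autocorrelation is the more faithful observable.

Two mathematical questions remain open. One is to remove the logarithms and the exceptional waiting times for $d\ge2$. The other is to prove (7) for $\pm J$ couplings in those dimensions.

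## Appendix

**Proof of the lemma**

Fix a large $m$, and put $\ell=\lfloor\kappa(m/\ln m)^{1/(d+2)}\rfloor$ and $\eta=\ell^{-2}$, with $\kappa$ constant. Then $m/\ell^2\asymp\ell^d\ln\ell\asymp w(m)$. Work on a torus whose side $L\in[m^2,2m^2]$ is a multiple of $\ell$. Write $f_N(x)=N^{-1}\mathrm{tr}\,e^{-2xH}$, and let $\mathbb E$ denote the disorder average.

Expand $e^{2xJ}$ in powers of $J$. Terms of order below $L$ have the same average as on the infinite lattice. The others change $f$ by at most $2e^{-L+7dx}$, by the Poisson tail bound. Jensen's inequality gives $f(x)\ge e^{-4dx}$. Hence $\mathbb Ef_N(x)$ is within a factor 2 of $f(x)$ for $x\le2m$.

*Strong cubes.* Tile the torus with cubes of side $\ell$. Assign to each site its bond in the first coordinate direction, and put $\varepsilon=1-|J|$ on each bond. Call a cube *strong* if at least half of its $\ell^d$ assigned bonds have $\varepsilon\le\eta$. This has probability at most $2^{\ell^d}(K\eta)^{\ell^d/2}\le e^{-\frac12\ell^d\ln\ell}$.

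We show that $H\ge1/(8\ell^2)$ if no cube is strong. For a vector $\psi$ put $\phi=|\psi|$. Using $(\phi_i-\phi_j)^2\le\phi_i^2+\phi_j^2$,

$$\langle\psi,H\psi\rangle\ge\tfrac12\sum_{\langle ij\rangle}\big[(\phi_i-\phi_j)^2+\varepsilon_{ij}(\phi_i^2+\phi_j^2)\big].$$

In one cube, let $D$ be the sum of $(\phi_i-\phi_j)^2$ over internal bonds. Let $U$ be the set of sites whose assigned bond has $\varepsilon>\eta$, so that $|U|\ge\ell^d/2$. Split $\phi$ into its mean and a remainder $\tilde\phi$. The Neumann gap of the cube gives $\|\tilde\phi\|^2\le\ell^2D/4$. Therefore

$$\|\phi\|^2\le4\|\phi\|_U^2+5\|\tilde\phi\|^2\le4\ell^2\big(D+\eta\|\phi\|_U^2\big).$$

Summing over cubes proves the claim.

*Proof of (6).* Take $\kappa=1$. The preceding bounds give

$$\mathbb Ef_N(m)\le e^{-m/4\ell^2}+Ne^{-\frac12\ell^d\ln\ell}\le e^{-cw(m)} .$$

Conversely, with probability at least $(c\eta)^{d\ell^d}$, all bonds inside a given cube have $J\ge1-\eta$. A product of sines on that cube then shows that $H$ has an eigenvalue below $12d/\ell^2$. Hence $\mathbb Ef_N(m)\ge e^{-Kw(m)}$.

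*Proof of (7).* Take $\kappa$ so small that $m/(4\ell^2)\ge2g(m)$. Samples without a strong cube then contribute at most $f(m)^2\le f(m)/4$, so

$$f(m)\le4\sum_Q\mathbb E[f_N(m);\,Q\text{ strong}].\tag{A1}$$

Put $y=t/2m$. At fixed $m$, $\Phi[f]$ decreases with $y$, so it suffices to treat $y\le1/4$.

We deform the disorder in two opposite directions, as in Mermin–Wagner arguments and in lower bounds on fluctuations [17]. On the bonds assigned to $Q$, keep the signs and replace $\varepsilon$ by

$$\varepsilon^\pm=\frac{\varepsilon\pm yh(\varepsilon)}{1\pm y},\qquad h(\varepsilon)=\frac{\max(\varepsilon-\eta,0)}{1-\eta}.$$

Both maps are increasing bijections of $[0,1]$. The resulting matrices satisfy $(1+y)H^++(1-y)H^-=2H$. Since $\ln\mathrm{tr}\,e^A$ is convex on symmetric matrices,

$$f_N(m)\le\big[f_N^+(m(1+y))\,f_N^-(m(1-y))\big]^{1/2}.\tag{A2}$$

Let $\pi$ be the density of $\varepsilon$. Define $R(\varepsilon)$ by

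$$R^2=\frac{\pi(\varepsilon)^2}{\pi(\varepsilon^+)\pi(\varepsilon^-)\,\partial_\varepsilon\varepsilon^+\,\partial_\varepsilon\varepsilon^-}=\frac{1-y^2}{1-y^2h'^2}\cdot\frac{\pi(\varepsilon)^2}{\pi(\varepsilon^+)\pi(\varepsilon^-)} .$$

Since $|h-\varepsilon|\le\eta$, we have $\varepsilon^\pm-\varepsilon=O(\eta y)$ and $\varepsilon^++\varepsilon^--2\varepsilon=O(\eta y^2)$. The last fraction is therefore $e^{O(\eta y^2)}$. The first fraction is at most $e^{-y^2}$ for $\varepsilon<\eta$, and is $e^{O(\eta y^2)}$ otherwise. On a strong cube,

$$\prod R\le\exp\big(-\ell^dy^2/4+K\eta\ell^dy^2\big)\le e^{-\ell^dy^2/8}.$$

Now integrate (A2), apply the Cauchy–Schwarz inequality, and change variables to $\varepsilon^+$ in one factor and $\varepsilon^-$ in the other. This gives

$$\mathbb E[f_N(m);\,Q\text{ strong}]\le2e^{-\ell^dy^2/8}\sqrt{f(m(1+y))f(m(1-y))}.$$

By (A1), $\Phi[f]\le8Ne^{-\ell^dy^2/8}$. This is (7), because $N\le(2m^2)^d$, $\ell^d\asymp(m/\ln m)^a$ and $2-a=2\mu$. ∎

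---

[1] D. Parker, F. Ladieu, J. Hammann and E. Vincent, *Phys. Rev. B* **74**, 184432 (2006); cond-mat/0610183.

[2] E. Vincent, J. Hammann, M. Ocio, J.-P. Bouchaud and L. F. Cugliandolo, cond-mat/9607224.

[3] D. Hérisson and M. Ocio, *Phys. Rev. Lett.* **88**, 257202 (2002); *Eur. Phys. J. B* **40**, 283 (2004).

[4] H. Christiansen, S. Majumder, W. Janke and M. Henkel, arXiv:2501.04843.

[5] G. F. Rodriguez, G. G. Kenning and R. Orbach, *Phys. Rev. Lett.* **91**, 037203 (2003); *Phys. Rev. B* **88**, 054302 (2013).

[6] L. Berthier and J.-P. Bouchaud, *Phys. Rev. B* **66**, 054404 (2002); L. Berthier and A. P. Young, cond-mat/0503012.

[7] P. Sibani and G. G. Kenning, *Phys. Rev. E* **81**, 011108 (2010).

[8] M. Warren and J. Rottler, *Phys. Rev. Lett.* **110**, 025501 (2013).

[9] B. Rinn, P. Maass and J.-P. Bouchaud, *Phys. Rev. Lett.* **84**, 5403 (2000).

[10] L. Berthier, *Eur. Phys. J. B* **17**, 689 (2000).

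[11] G. Semerjian and L. F. Cugliandolo, *Europhys. Lett.* **61**, 247 (2003).

[12] J. Gärtner and A. Schnitzler, arXiv:1010.1510.

[13] L. A. Pastur, *J. Stat. Phys.* **27**, 119 (1982).

[14] L. F. Cugliandolo and D. S. Dean, *J. Phys. A* **28**, 4213 (1995); G. Ben Arous, A. Dembo and A. Guionnet, *Probab. Theory Relat. Fields* **120**, 1 (2001).

[15] M. D. Donsker and S. R. S. Varadhan, *Commun. Pure Appl. Math.* **32**, 721 (1979); M. Biskup and W. König, *Ann. Probab.* **29**, 636 (2001).

[16] S. Foss, D. Korshunov and S. Zachary, *An Introduction to Heavy-Tailed and Subexponential Distributions* (Springer, 2011).

[17] C.-E. Pfister, *Commun. Math. Phys.* **79**, 181 (1981); S. Chatterjee, *Ann. Probab.* **47**, 2140 (2019).
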